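\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}
\newcommand{\Aop}{{A^{\mathrm{op}}}}
\newcommand{\Ae}{{A^{\mathrm{e}}}}
\newcommand{\bull}{{\scriptscriptstyle\bullet}}

\begin{document}

\title[The Hopf-cyclic operator from a counit and a coaction]
{The Hopf-cyclic operator\\ from a counit and a coaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Kowalzig and Kr\"ahmer
that the cobar complex of a left Hopf algebroid with coefficients in a
right module-left comodule is para-cocyclic. The cocyclic operator is
written as the last coface, which is the coaction, followed by an extra
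codegeneracy, which in homogeneous coordinates is the counit. The
para-cocyclic relations then follow from the coring and comodule axioms.
No anti Yetter-Drinfel'd modules, distributive laws or computations with
the translation map are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Topic}
A left comodule $M$ over a left Hopf algebroid $U$ with base algebra $A$
has a cobar complex
\[
  C^\bull(U,M):=U^{\otimes_A\bull}\otimes_A M .
\]
Hopf-cyclic cohomology is defined by extending this cosimplicial module
to a para-cocyclic one, by means of a right action of $U$ on $M$. The
cocyclic operator mixes the action with the coaction, yet the two need
only induce the same left $A$-module structure. We give a proof of this
fact which also shows why nothing more is required.

\subsection{Background}
The operators go back to Connes and Moscovici \cite{CM1,CM2}. For Hopf
algebras, Crainic \cite{Cra} obtained them by passing to coinvariants.
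Hajac, Khalkhali, Rangipour and Sommerh\"auser \cite{HKRS} admitted
stable anti Yetter-Drinfel'd modules as coefficients, and Kaygun
\cite{Kay} saw that the anti Yetter-Drinfel'd condition can be dropped.
Coinvariants were used for Hopf algebroids in \cite{BS,KP}.

The general statement is due to Kowalzig and Kr\"ahmer \cite{KK}. They
build an auxiliary para-cocyclic module, show that its operators descend
to a quotient when $M$ is anti Yetter-Drinfel'd, and identify that
quotient with $C^\bull(U,M)$. They then remove the assumption on $M$ by
isolating the one relation that might depend on it and checking this
relation with Schauenburg's identities for the translation map.

A second approach is that of B\"ohm and \c{S}tefan \cite{BS}, who
construct para-(co)cyclic objects from a distributive law between two
(co)monads and two kinds of coefficients. Garner, Lack and Slevin
\cite{GLS} explain this construction $2$-categorically, and Kowalzig,
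Kr\"ahmer and Slevin \cite{KKS} apply it to the homological version of
the example from \cite{KK}. On this route one proves the general theorem,
constructs the distributive law and the coefficients, and finally
identifies the resulting operators.

\subsection{Results}
We prove the following, which is \cite[Thm.~1.1]{KK} in its full
generality. The notation is explained in Section~\ref{prelim}. In
particular, $\otimes$ stands for $\otimes_A$.

\begin{thm}\label{main}
Suppose that $U$ is a left Hopf algebroid over a $k$-algebra $A$, and
that $M$ is both a right $U$-module and a left $U$-comodule, with
$am=m\,t(a)$ for all $a\in A$, $m\in M$. For
$z=u^1\otimes\cdots\otimes u^n$ and $n\ge0$ put
\begin{align*}
\delta_i(z\otimes m)&=
\begin{cases}
1\otimes z\otimes m, & i=0,\\
u^1\otimes\cdots\otimes\Delta(u^i)\otimes\cdots\otimes u^n\otimes m,
   & 1\le i\le n,\\
z\otimes m_{(-1)}\otimes m_{(0)}, & i=n+1,
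\end{cases}\\
\sigma_i(z\otimes m)&=
u^1\otimes\cdots\otimes\eps(u^{i+1})\otimes\cdots\otimes u^n\otimes m,
\qquad 0\le i\le n-1,\\
\tau_n(z\otimes m)&=
u^1_{-(1)}u^2\otimes\cdots\otimes u^1_{-(n-1)}u^n\otimes
u^1_{-(n)}m_{(-1)}\otimes m_{(0)}u^1_+ ,
\end{align*}
where in degree zero $z$ is absent and $\tau_0(m)=m_{(0)}m_{(-1)}$.
These operators are well defined and make $C^\bull(U,M)$ a para-cocyclic
$k$-module.
\end{thm}

The proof factors $\tau_n$ as $\sigma_{-1}\delta_{n+1}$, where
$\sigma_{-1}$ is an extra codegeneracy. In terms of $\sigma_{-1}$,
\emph{no defining relation of a para-cocyclic module contains both
$\sigma_{-1}$ and the last coface}. The relations without $\sigma_{-1}$
are those of the cobar complex. The relations with $\sigma_{-1}$ can be
read off in the homogeneous coordinates
$C^n(U,M)\simeq M\otimes_U U^{\otimes n+1}$, where $\sigma_{-1}$ is the
counit on the first copy of $U$. The last coface never has to be written
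in these coordinates, and so the descent problem in \cite{KK} does not
arise.

Both ingredients are known, and both are proved below in a few lines.
The description by an extra (co)degeneracy is due to Dwyer and Kan
\cite{DK}; see also \cite[\S2.3]{GLS} and \cite[\S1]{Get}. The change of
coordinates is \cite[Prop.~3.4]{KK}, and has precursors in
\cite{Cra,KP}. What we add is the observation that these two facts
already imply the theorem.

\section{Preliminaries}\label{prelim}

\subsection{Some conventions}
Let $k$ be a commutative ring and $A$ a unital associative $k$-algebra.
We assume no flatness or finiteness. Unadorned tensor products are taken
over $A$, and summation is suppressed in all Sweedler-type notation.

\subsection{Bialgebroids}
Let $U$ be a $k$-algebra with algebra maps $s\colon A\to U$ and
$t\colon\Aop\to U$ whose images commute. Every left $U$-module, including
$U$ itself, is then an $A$-bimodule by $axb:=s(a)t(b)x$. One calls $U$ a
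\emph{left bialgebroid} if this bimodule $U$ is an $A$-coring, with
coproduct $\Delta(u)=u_{(1)}\otimes u_{(2)}$ and counit $\eps$, such that
$u_{(1)}t(a)\otimes u_{(2)}=u_{(1)}\otimes u_{(2)}s(a)$ and
\begin{equation}\label{bialg}
\begin{aligned}
\Delta(1)&=1\otimes1, &
\Delta(uv)&=u_{(1)}v_{(1)}\otimes u_{(2)}v_{(2)},\\
\eps(1)&=1, &
\eps(uv)&=\eps\big(u\,s(\eps(v))\big)=\eps\big(u\,t(\eps(v))\big).
\end{aligned}
\end{equation}
Left $U$-modules then form a monoidal category \cite{Sch1}. The tensor
product is that of $A$-bimodules with the diagonal action
$u(x\otimes y)=u_{(1)}x\otimes u_{(2)}y$, the unit is $A=U^{\otimes0}$
with $u\cdot a=\eps(u\,s(a))$, and the associativity and unit
isomorphisms are those of bimodules.

By \eqref{bialg}, the maps $\Delta$ and $\eps$ are left $U$-linear.
Hence so are the maps
\[
\Delta_i\colon U^{\otimes n+1}\to U^{\otimes n+2},\qquad
\eps_i\colon U^{\otimes n+1}\to U^{\otimes n},\qquad 0\le i\le n,
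\]
which apply $\Delta$ or $\eps$ to the $i$-th factor, counting from $0$.
They satisfy
\begin{equation}\label{counit}
\eps_0\Delta_0=\id,\qquad
\eps_0\Delta_i=\Delta_{i-1}\eps_0\quad(i\ge1),\qquad
\eps_0\eps_{i+1}=\eps_i\eps_0\quad(i\ge0).
\end{equation}
The first equation is counitality. The other two hold because maps
applied to different tensor factors commute.

\subsection{Left Hopf algebroids}
For a right $U$-module $M$ and a left $U$-module $N$, let
$M\otimes_\Aop N$ be the tensor product formed along $t$, that is, with
the relation $m\,t(a)\otimes_\Aop x=m\otimes_\Aop t(a)x$. Following
Schauenburg \cite{Sch2}, a left bialgebroid is a \emph{left Hopf
algebroid} if its Galois map
\[
\beta\colon U\otimes_\Aop U\to U\otimes U,\qquad
u\otimes_\Aop v\mapsto u_{(1)}\otimes u_{(2)}v,
\]
is bijective. The \emph{translation map} is
$u\mapsto u_+\otimes_\Aop u_-:=\beta^{-1}(u\otimes1)$. We use nothing
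about it beyond this definition.

\subsection{Para-cocyclic modules}
A cosimplicial $k$-module consists of $k$-modules $C^n$, $n\ge0$, with
cofaces $\delta_0,\dots,\delta_{n+1}\colon C^n\to C^{n+1}$ and
codegeneracies $\sigma_0,\dots,\sigma_{n}\colon C^{n+1}\to C^{n}$ such
that
\begin{equation}\label{cosimp}
\begin{aligned}
\delta_j\delta_i&=\delta_i\delta_{j-1} && (i<j),\\
\sigma_j\sigma_i&=\sigma_i\sigma_{j+1} && (i\le j),
\end{aligned}
\qquad\quad
\sigma_j\delta_i=
\begin{cases}
\delta_i\sigma_{j-1}, & i<j,\\
\id, & i=j,\ j+1,\\
\delta_{i-1}\sigma_j, & i>j+1.
\end{cases}
\end{equation}
As in \cite{KK}, it is \emph{para-cocyclic} if it is equipped with
$k$-linear maps $\tau_n\colon C^n\to C^n$, not required to be invertible,
such that
\begin{align}
\tau_n\delta_0&=\delta_n, &
\tau_n\delta_i&=\delta_{i-1}\tau_{n-1} &&(1\le i\le n)
&&\text{on } C^{n-1},\label{pc1}\\
\tau_n\sigma_0&=\sigma_n\tau_{n+1}^2, &
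\tau_n\sigma_i&=\sigma_{i-1}\tau_{n+1} &&(1\le i\le n)
&&\text{on } C^{n+1}.\label{pc2}
\end{align}

\subsection{Comodules and the cobar complex}\label{cobar}
A \emph{left $U$-comodule} is a left $A$-module $M$ with a left
$A$-linear, coassociative and counital map
$\Delta_M\colon M\to U\otimes M$, $m\mapsto m_{(-1)}\otimes m_{(0)}$.

The operators $\delta_i,\sigma_i$ of Theorem~\ref{main} are those of the
usual cobar complex of $M$, and they satisfy \eqref{cosimp}. Indeed, two
operators applied at different places commute up to renumbering. The
remaining cases are the coassociativity and counitality of $\Delta$ and
$\Delta_M$, together with $\Delta(1)=1\otimes1$ and $\eps(1)=1$.

\section{Hopf-Cyclic Cohomology with Coefficients}

\subsection{Extra codegeneracies}
We begin with the part of Dwyer and Kan's description \cite{DK} that we
need. Note that the hypotheses do not involve the last coface of any
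degree.

\begin{lem}\label{extra}
Let $C^\bull$ be a cosimplicial $k$-module with $k$-linear maps
$\sigma_{-1}\colon C^{n+1}\to C^n$ such that, for all $n\ge0$,
\begin{enumerate}
\item[(a)] $\sigma_{-1}\delta_0=\id$ on $C^n$;
\item[(b)] $\sigma_{-1}\delta_i=\delta_{i-1}\sigma_{-1}$ on $C^n$ for
$1\le i\le n$;
\item[(c)] $\sigma_{-1}\sigma_i=\sigma_{i-1}\sigma_{-1}$ on $C^{n+2}$ for
$0\le i\le n+1$.
\end{enumerate}
Then the maps $\tau_n:=\sigma_{-1}\delta_{n+1}$ make $C^\bull$
para-cocyclic.
\end{lem}

\begin{proof}
Let $0\le i\le n$. On $C^{n-1}$, \eqref{cosimp} gives
$\tau_n\delta_i=\sigma_{-1}\delta_{n+1}\delta_i
=\sigma_{-1}\delta_i\delta_n$. This is $\delta_n$ for $i=0$ by (a), and
$\delta_{i-1}\tau_{n-1}$ for $i\ge1$ by (b). So \eqref{pc1} holds. On
$C^{n+1}$, \eqref{cosimp} and (c) give
\begin{align*}
\tau_n\sigma_i&=\sigma_{-1}\delta_{n+1}\sigma_i
 =\sigma_{-1}\sigma_i\delta_{n+2}=\sigma_{i-1}\tau_{n+1},\\
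\sigma_n\tau_{n+1}&=\sigma_n\sigma_{-1}\delta_{n+2}
 =\sigma_{-1}\sigma_{n+1}\delta_{n+2}=\sigma_{-1}.
\end{align*}
The first line is \eqref{pc2} for $i\ge1$. For $i=0$, the two lines
combine to
$\tau_n\sigma_0=\sigma_{-1}\tau_{n+1}=\sigma_n\tau_{n+1}^2$.
\end{proof}

\subsection{Homogeneous coordinates}
From now on, $U$ and $M$ are as in Theorem~\ref{main}. The next statement
is \cite[Prop.~3.4]{KK}. We obtain it by tensoring the Galois map.

\begin{lem}\label{coord}
For every left $U$-module $N$, the map
\[
\iota\colon N\otimes M\to M\otimes_U(U\otimes N),\qquad
x\otimes m\mapsto m\otimes_U(1\otimes x),
\]
is an isomorphism of $k$-modules, with inverse
$m\otimes_U(u\otimes x)\mapsto u_-x\otimes mu_+$.
\end{lem}

\begin{proof}
Let $U$ act from the left on the first factor of $U\otimes_\Aop U$ and
diagonally on $U\otimes U$, and from the right on the second factor of
each. Since $\Delta$ is multiplicative, $\beta$ is an isomorphism of
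$U$-bimodules. Applying $M\otimes_U(-)\otimes_UN$ to it gives an
isomorphism
\[
M\otimes_\Aop N\to M\otimes_U(U\otimes N),\qquad
m\otimes_\Aop x\mapsto m\otimes_U(1\otimes x).
\]
Its inverse is induced by $\beta^{-1}$, and so sends
$m\otimes_U(u\otimes x)$ to $mu_+\otimes_\Aop u_-x$. Finally, the flip
identifies $M\otimes_\Aop N$ with $N\otimes M$, because $am=m\,t(a)$.
\end{proof}

\subsection{The para-cocyclic structure}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{cobar}, $C^\bull:=C^\bull(U,M)$ is cosimplicial.
Lemma~\ref{coord} with $N=U^{\otimes n}$ gives isomorphisms
\[
\iota\colon C^n\to M\otimes_U U^{\otimes n+1},\qquad
z\otimes m\mapsto m\otimes_U(1\otimes z).
\]
Being $U$-linear, the maps $\Delta_i$ and $\eps_i$ induce maps between
the modules $M\otimes_U U^{\otimes n+1}$. We denote these by the same
symbols, and they still satisfy \eqref{counit}. Since $\iota$ merely
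inserts a $1$ in position $0$, and $\Delta(1)=1\otimes1$, we have on
$C^n$
\[
\delta_i=\iota^{-1}\Delta_i\,\iota\quad(0\le i\le n),\qquad
\sigma_i=\iota^{-1}\eps_{i+1}\,\iota\quad(0\le i\le n-1).
\]
The counit in position $0$ is left over, and for $n\ge1$ we put
\[
\sigma_{-1}:=\iota^{-1}\eps_0\,\iota\colon C^n\to C^{n-1}.
\]
Conditions (a), (b), (c) of Lemma~\ref{extra} are now the three equations
\eqref{counit}. Hence $\tau_n:=\sigma_{-1}\delta_{n+1}$ is a well-defined
operator that makes $C^\bull$ para-cocyclic.

It remains to read off its formula. As $\eps(1)=1$, we have
$\sigma_{-1}(z\otimes m)=\iota^{-1}(m\otimes_U z)$. Therefore
\[
\sigma_{-1}(u\otimes m)=mu,\qquad
\sigma_{-1}(u\otimes x\otimes m)=u_-x\otimes mu_+
\quad(x\in U^{\otimes n},\ n\ge1).
\]
The first formula gives $\tau_0(m)=m_{(0)}m_{(-1)}$. For $n\ge1$, the
second gives
\[
\tau_n(u^1\otimes\cdots\otimes u^n\otimes m)
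=u^1_-\big(u^2\otimes\cdots\otimes u^n\otimes m_{(-1)}\big)
 \otimes m_{(0)}u^1_+ .
\]
Writing out the diagonal action of $u^1_-$ yields the operator in the
theorem.
\end{proof}

\begin{rem}
The coaction enters only through the last coface, and the action, apart
from the $A$-module structure, only through $\sigma_{-1}$. No relation
constrains them jointly: their composite $\sigma_{-1}\delta_{n+1}$ is
just given the name $\tau_n$. This is why no compatibility between action
and coaction is needed. The further equation $\tau_n^{n+1}=\id$ does
constrain them jointly. It is not part of Theorem~\ref{main}, and it is
shown to hold for stable anti Yetter-Drinfel'd modules in
\cite[Thm.~3.6]{KK}.
\end{rem}

\section{Examples}

\subsection{Groups}
Let $A=k$ and let $U=kG$ be a group algebra, so that
$g_+\otimes g_-=g\otimes g^{-1}$. A right $G$-set $X$ with an arbitrary
function $\alpha\colon X\to G$ gives coefficients $M=kX$ with
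$\Delta_M(x)=\alpha(x)\otimes x$. Here $M\otimes_UU^{\otimes n+1}$ has
the basis $X\times_GG^{n+1}$, and $\iota^{-1}$ picks from each class the
representative whose first entry in $G$ is $1$. Thus $\tau_n$ appends
$\alpha(x)$, deletes the leading $1$, and normalises again:
\[
\tau_n(g_1,\dots,g_n,x)
=\big(g_1^{-1}g_2,\dots,g_1^{-1}g_n,\,g_1^{-1}\alpha(x),\,xg_1\big).
\]

\subsection{Twisted coefficients}
Let $U=\Ae=A\otimes_k\Aop$, and let $\gamma$ be an algebra endomorphism
of $A$. As in \cite[\S5.2]{KK}, take $M=A$ with action
$x(a\otimes_kb)=bx\gamma(a)$ and coaction
$x\mapsto(x\otimes_k1)\otimes1$. Identify
$a_0\otimes_k\cdots\otimes_ka_n$ with the element
$s(a_0)\otimes\cdots\otimes s(a_{n-1})\otimes a_n$ of $C^n(U,M)$. The
last coface then appends a $1$, and $\sigma_{-1}$ removes the first entry
$a_0$ and multiplies the last entry on the right by $\gamma(a_0)$. Hence
\[
\tau_n(a_0\otimes_k\cdots\otimes_ka_n)
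=a_1\otimes_k\cdots\otimes_ka_n\otimes_k\gamma(a_0).
\]
In particular $\tau_0=\gamma$, so the cocyclic operator need not be
invertible.

\end{document}
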